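\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Zp}{\mathbf Z_{(p)}}
\newcommand{\CP}{\mathbf CP^2}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Finite groups acting on positive definite 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite groups act locally linearly on some closed, simply connected, topological $4$--manifold with positive definite intersection pairing. The question is reduced, for every finite group, to one equation between Euler characteristics and $G$--signatures, and this equation is solved at all primes $p\ge5$. A group of order prime to $6$ acts if and only if its Sylow subgroups are abelian of rank at most two. The nonabelian simple groups that act are the groups $PSL_2(p)$ and $PSL_2(p^2)$, $p\ge 5$, together with finitely many others, among them $A_7$, $M_{11}$ and $J_1$. All these groups also act locally linearly on rational surfaces.
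\end{abstract}
\maketitle

\section{Introduction}
This paper asks which finite groups can act, locally linearly and preserving orientation, on a closed, simply connected $4$--manifold whose intersection pairing is positive definite. Without the last condition every finite group occurs.

With it, earlier work pointed to a short list, close to the linear groups. A group acting on $S^4$ embeds in $SO(5)$, by Chen, Kwasik and Schultz \cite{CKS}. A group acting homologically trivially on $\CP$ embeds in $PU(3)$, by Wilczy\'nski \cite{Wil} and Hambleton and Lee \cite{HL88}. A group acting homologically trivially when $b_2\ge3$ is abelian of rank at most two, by McCooey \cite{McC}. For simple groups and small $b_2$ see Mecchia and Zimmermann \cite{MZ}. Smooth cyclic actions of odd order have the fixed point data of connected sums of linear actions, by Hambleton and Lee \cite{HL95} and Hambleton and Tanase \cite{HT}. Recent work on the smooth case includes that of Baraglia \cite{Bar} and Pesikoff \cite{Pes}.

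Our starting point is the paper \cite{E05} of Edmonds. Using the realization techniques of Edmonds and Ewing \cite{EE}, he built an action of $C_{25}$ on $\#_{10}\CP$ with no smooth counterpart. He suggested that existence is largely governed by the $G$--Signature Formula. He also recorded the conjecture that every locally linear action on a definite manifold induces a signed permutation representation on homology.

We will prove a precise form of the first suggestion for all finite groups, and then solve the resulting equations away from the primes $2$ and $3$. The list of groups turns out to be far larger than the linear one. It contains infinitely many nonabelian simple groups, and it contains groups all of whose actions violate the permutation conjecture. The theorems are stated in Section \ref{sec:results}.

\section{Notation and terminology}
All groups are finite. A \emph{$G$--manifold} is a closed, oriented, topological $4$--manifold, possibly disconnected, with a locally linear, orientation preserving action of $G$ in which no nontrivial element is the identity on a component. We call $G$ a \emph{definite group} if there is a connected, simply connected $G$--manifold with positive definite intersection pairing. Subgroups of definite groups are definite.

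We identify real representations with their characters. For a $G$--manifold $X$, let $H^+(X)$ and $H^-(X)$ be invariant maximal positive and negative definite subspaces of $H_2(X;\R)$, and set
\[
\delta(X)=H_0(X;\R)-H_1(X;\R)+H^-(X).
\]
Let $I(G)$ be the set of all virtual characters $\delta(X)$. If $X$ is simply connected and positive definite, then $\delta(X)=1$. We write $\Zp$ for the ring of rationals with denominator prime to $p$, and $I(G)_{(p)}$ for the $\Zp$--span of $I(G)$.

The \emph{rank} of an abelian group is its least number of generators, and the \emph{$p$--rank} of $G$ is the largest rank of an abelian $p$--subgroup. A group is \emph{$p$--hyperelementary} if it has the form $H=C\rtimes P$, with $P$ a $p$--group and $C$ cyclic of order prime to $p$. In this case $H^*$ denotes the set of elements whose prime-to-$p$ part generates $C$, and $\varepsilon_H$ denotes the characteristic function of $H^*$. Finally, $\e(z)=\exp(2\pi iz)$.

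\section{Basic examples}
Subgroups of $SO(5)$ and $PU(3)$ act linearly on $S^4$ and $\CP$, so they are definite. These include the subgroups of $O(4)$ and the abelian groups of rank at most two. A cyclic group also acts by rotating the first factor of $S^2\times F$, where $F$ is a surface of genus two. This action has $\delta=-2$.

Disjoint union shows that $I(G)$ is closed under addition. The sets $I(G)$ are preserved by automorphisms, by restriction, and by induction, the last through $G\times_HX$. Taking the product with a finite $G$--set multiplies $\delta$ by a permutation character.

\begin{lem}
$I(G)$ is a group.
\end{lem}
\begin{proof}
The character $\chi=\delta(X)+\delta(-X)$ is that of $\sum(-1)^iH_i(X;\Q)$. By Artin's induction theorem, $-|G|\chi$ is an integral combination of the characters $\Ind_C^G1$ with $C$ cyclic. Since $\pm1\in I(C)$, we have $-|G|\chi\in I(G)$. Thus $-\delta(X)=\delta(-X)+(|G|-1)\chi-|G|\chi$ lies in $I(G)$.
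\end{proof}

\begin{example}
Let $G=C_{11}\rtimes C_5$ be nonabelian, and let $\zeta=\e(1/11)$. The automorphism $t\mapsto\zeta t$ of the K3 surface $y^2=x^3+x+t^{11}$ multiplies the holomorphic $2$--form by $\zeta$. Reversing orientation gives a $C_{11}$--manifold $Y$ on whose generator $\delta(Y)$ has the value $2+\zeta+\zeta^{-1}$. Evaluation at elements of orders $1$, $5$ and $11$ shows that
\[
1=\Ind_{C_5}^G1+\Ind_{C_{11}}^G(2-\delta(Y))\in I(G).
\]
By Theorem \ref{thm:crit} below, $G$ is definite.
\end{example}

\section{Statements of results}\label{sec:results}
The first result is a complete classification for a class of groups that includes all groups of order prime to $6$.

\begin{thm}\label{thm:odd}
For a group $G$ of odd order not divisible by $27$, the following are equivalent.
\begin{enumerate}
\item $G$ is definite.
\item Some $\CP\#\,n\overline{\CP}$ is a $G$--manifold.
\item Every Sylow subgroup of $G$ is abelian of rank at most two.
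\end{enumerate}
\end{thm}

\begin{thm}\label{thm:simple}
The groups $PSL_2(p)$ and $PSL_2(p^2)$ are definite for every prime $p\ge5$, and so are $A_7$, $M_{11}$ and $J_1$. Each of them also acts effectively and locally linearly on some $\CP\#\,n\overline{\CP}$. Only finitely many other nonabelian simple groups are definite.
\end{thm}

Only the last sentence uses the classification of finite simple groups. For comparison, the nonabelian simple groups acting holomorphically on rational surfaces are just $A_5$, $A_6$ and $PSL_2(7)$; see \cite{DI}.

For an arbitrary group we have the following.

\begin{thm}\label{thm:general}
A group $G$ is definite if and only if
\begin{enumerate}
\item for each prime $p\ge5$, its Sylow $p$--subgroups are abelian of rank at most two, and
\item its $2$--hyperelementary and $3$--hyperelementary subgroups are definite.
\end{enumerate}
The condition at $3$ may be omitted if the Sylow $3$--subgroups are abelian of rank at most two.
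\end{thm}

The geometric basis of these results is the next theorem. It turns any $G$--manifold with the right character, however disconnected or indefinite, into one of the desired kind.

\begin{thm}\label{thm:crit}
A real representation $W$ of $G$ is isomorphic to $H^-(M)$ for some simply connected $G$--manifold $M$ if and only if $1+W\in I(G)$. In particular, $G$ is definite if and only if $1\in I(G)$.
\end{thm}

\begin{rmk}
The actions are often essentially topological. Suppose $G$ contains the nonabelian group of order $55$, as do $PSL_2(11)$, $M_{11}$ and $J_1$. By Proposition \ref{prop:perm}, no action of $G$ on a simply connected $4$--manifold induces a signed permutation representation. Thus the conjecture in \cite{E05} fails. Moreover, by Donaldson's theorem \cite{Don}, the definite manifolds on which $G$ acts have no smooth structure.
\end{rmk}

\section{Tools}
We record three known results in the forms that we need.

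\subsection{Lefschetz and $G$--Signature Formulas}
Let $\sigma(g,X)$ be the value at $g$ of $H^+(X)-H^-(X)$. Poincar\'e duality and the Lefschetz formula give
\begin{equation}\label{eq:lef}
2\delta(X)(g)=\chi(X^g)-\sigma(g,X).
\end{equation}
Let $g\ne1$. Suppose that $g$ acts by $(\e(a_x),\e(b_x))$ in oriented complex coordinates at each isolated fixed point $x$, and rotates the normal plane of each fixed surface $F$ through $2\pi c_F$. Write $F\cdot F$ for the normal Euler number. The $G$--Signature Formula then yields
\begin{equation}\label{eq:sig}
2\delta(X)(g)=\sum_x(1+\cot\pi a_x\cot\pi b_x)+\sum_F\bigl(\chi(F)-F\cdot F\,\csc^2\pi c_F\bigr).
\end{equation}
We use this only for smooth actions and for locally linear maps of prime order. See \cite{Gor}, \cite[14B]{Wall} and \cite[Section 5]{E05}.

\subsection{Hyperbolic Embedding Theorem}\label{sec:hyp}
Let $Y$ be a connected, oriented, topological $4$--manifold, not necessarily compact, with finite fundamental group and equivariant intersection form $\lambda$. Suppose $x,y\in\pi_2(Y)$ satisfy $\lambda(x,x)=\lambda(y,y)=0$ and $\lambda(x,y)=1$. Then $Y\cong Y'\#(S^2\times S^2)$ for some $Y'$. This is due to Freedman; see \cite{FQ} and \cite[Section 2.1]{PRT}.

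\subsection{Dress's idempotent}\label{sec:dress}
Let $H=C\rtimes P$ be $p$--hyperelementary. The Burnside ring of $H$, tensored with $\Zp$, contains an idempotent whose number of $K$--fixed points is $1$ for subgroups $K\supseteq C$ and $0$ for all others. See \cite{Dress} and \cite[Chapter 1]{tD}. Its permutation character is $\varepsilon_H$. Hence $I(H)_{(p)}$ is closed under multiplication by $\varepsilon_H$. In particular, $\varepsilon_H\in I(H)_{(p)}$ if $H$ is definite.

\section{Number-theoretic issues}
Only Theorem \ref{thm:trace} and Lemma \ref{lem:ded} are used later. They show that traces of the point terms in \eqref{eq:sig} have no common factor at the relevant prime. The link between such traces and Dedekind sums is classical \cite{HZ}. Our method, using bounded denominators to exclude roots of modular units, comes from Kubert and Lang \cite{KL} and Stevens \cite{Ste}.

Fix an odd prime $p$, a power $q=p^\beta$ with $\beta\ge1$, and an integer $n>1$ prime to $p$. Put $N=nq$. In $(\Q/\Z)^2$, let $C$ be generated by $(1/n,0)$, let $P_0$ be the $q$--torsion subgroup, and let $A=C\oplus P_0$. For $v\in\Z^2$ and $g=(a,b)$, put $v(g)=v_1a+v_2b$. Call $v$ \emph{good} if $n\nmid v_1$. In that case $v(g)\ne0$ for all $g\in A^*$. For a basis $v,v'$ of $\Z^2$ consisting of good vectors, define a function on $P_0$ by
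\[
K_{v,v'}(u)=\sum_{c}\cot\pi v(c+u)\,\cot\pi v'(c+u),
\]
where $c$ runs over the $\varphi(n)$ generators of $C$.

\begin{thm}\label{thm:trace}
The constant function $1$ on $P_0$ is a $\Zp$--linear combination of the functions $K_{v,v'}$ and the constant function $\varphi(n)$.
\end{thm}

We need three lemmas. For $g=(a,b)\in(\Q/\Z)^2$ with $a\ne0$, and $\tau$ in the upper half plane, put
\[
\ell(g;\tau)=\sum_{\substack{m\in a+\Z\\ m>0}}\ \sum_{k\ge1}\frac{\e(k(m\tau+b))}{m},\qquad
\Lambda(g;\tau)=\ell(g;\tau)+\ell(-g;\tau).
\]

\begin{lem}\label{lem:transf}
There is an even function $\nu$ such that $\Lambda_0(a,b;\tau)=\Lambda(a,b;\tau)-\nu(a)$ satisfies $\Lambda_0(a,b;\tau+1)=\Lambda_0(a,a+b;\tau)$ and, when $b\ne0$,
\[
\Lambda_0(a,b;-1/\tau)=\Lambda_0(b,-a;\tau)-\log(\tau/i)+\tfrac{\pi i}2\cot\pi a\cot\pi b.
\]
\end{lem}
\begin{proof}
The first formula is immediate. The identity $\sum_{l\in\Z}(z+l)^{-2}=-4\pi^2\sum_{k\ge1}k\e(kz)$, valid for $\operatorname{Im}z>0$, gives
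\begin{equation}\label{eq:wp}
2\pi i\,\frac{d}{d\tau}\Lambda(a,b;\tau)=\sum_{m\in a+\Z}\ \sum_{l\in b+\Z}(m\tau+l)^{-2}=\wp(a\tau+b;\tau)+G_2(\tau).
\end{equation}
Here $\wp$ is the Weierstrass function, and the Eisenstein series $G_2$ satisfies $G_2(-1/\tau)=\tau^2G_2(\tau)-2\pi i\tau$. Integration therefore gives a constant $\kappa(a,b)$ with
\begin{equation}\label{eq:kappa}
\Lambda(a,b;-1/\tau)=\Lambda(b,-a;\tau)-\log(\tau/i)+\kappa(a,b).
\end{equation}
Thus $\Lambda(a,b;iy)-\log y-\kappa(a,b)$ is exponentially small as $y\to0$. The Mellin transform of $\Lambda(a,b;iy)$ is consequently $-s^{-2}+\kappa(a,b)s^{-1}+O(1)$ near $s=0$. Taking $0<a<1$ and integrating termwise, we find that this transform equals
\[
(2\pi)^{-s}\Gamma(s)\bigl[\zeta(1+s,a)Z(s,b)+\zeta(1+s,1-a)Z(s,-b)\bigr],
\]
where $\zeta(s,a)$ is the Hurwitz function and $Z(s,b)=\sum\e(kb)k^{-s}$ is entire. With $\psi=\Gamma'/\Gamma$, we have
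\begin{gather*}
\zeta(1+s,a)=s^{-1}-\psi(a)+O(s),\qquad \psi(1-a)-\psi(a)=\pi\cot\pi a,\\
Z(0,\pm b)=-\tfrac12\pm\tfrac i2\cot\pi b.
\end{gather*}
Comparing coefficients of $s^{-1}$ gives
\[
\kappa(a,b)=\tfrac{\pi i}2\cot\pi a\cot\pi b+\nu(a)+\nu_1(b),
\]
where $\nu(a)=\frac12(\psi(a)+\psi(1-a))$ and $\nu_1$ is even. Applying \eqref{eq:kappa} twice shows that $\kappa(a,b)+\kappa(b,-a)=0$. The case $a=b$ gives $\nu_1=-\nu$, as required.
\end{proof}

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Regarding $g$ as a row vector, we have $gT=(a,a+b)$ and $gS=(b,-a)$.

\begin{lem}\label{lem:word}
Every $\gamma\in\Gamma(N)$ can be written as $\pm T^{k_0}ST^{k_1}\cdots ST^{k_r}$ so that, for each occurrence of $S$, the product of the factors preceding it has two good columns.
\end{lem}
\begin{proof}
By the Euclidean algorithm there are vectors $v_0=(1,0),v_1,\dots,v_r$, ending with the first column of $\gamma$ up to sign, in which consecutive pairs are bases. Both ends are good. If $v_j$ is not good, then its neighbors are good, and $v_{j+1}=\pm(v_{j-1}+kv_j)$ for some $k$. Replace this passage by the good vectors $v_{j-1}+tv_j$, with $t$ running from $0$ to $k$. We may therefore assume that all $v_j$ are good. After changing signs, $\gamma_j=(v_j\mid v_{j+1})$ lies in $SL_2(\Z)$. Then $\gamma_0=T^{k_0}$, $\gamma_j=\gamma_{j-1}ST^{k_j}$ and $\gamma=\pm\gamma_{r-1}ST^{k_r}$ for suitable $k_j$. If $r=0$, then $\gamma=\pm T^{k_0}$.
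\end{proof}

In the next lemma rational powers are defined by the binomial series.

\begin{lem}\label{lem:prod}
Let $\zeta$ be a primitive $q$th root of unity, and suppose that
\[
U=\prod_{k\ge1}\prod_{r=0}^{q-1}(1-\zeta^rx^k)^{\alpha(r,k)},\qquad\alpha(r,k)\in\Q,
\]
has coefficients in $\Zp[\zeta]$. If $\alpha(r,p^i)=\alpha(r)$ is independent of $i$ for large $i$, then $\alpha(0)\in\Zp$.
\end{lem}
\begin{proof}
For $k=1,2,\dots$ in turn, eliminate the factors with $0\le r<q/p$ by using
\[
\prod_{j=0}^{p-1}(1-\zeta^{r+jq/p}x^k)=1-\zeta^{pr}x^{pk}.
\]
Let $t(r,k)$ be the exponent of $1-\zeta^rx^k$ just before step $k$. Then $t(r,k)=\alpha(r,k)+t(r/p,k/p)$ if $p$ divides both $r$ and $k$, and $t(r,k)=\alpha(r,k)$ otherwise. The final exponent of $1-\zeta^{q/p}x^k$ is $t(q/p,k)-t(0,k)$.

All final exponents lie in $\Zp$. Indeed, suppose this holds below level $k$. Dividing by the lower factors preserves integrality. The coefficient of $x^k$ then gives the claim at level $k$, because the $\zeta^r$ with $q/p\le r<q$ form a basis of $\Z[\zeta]$.

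For large $i$, the number $t(q/p,p^i)=\alpha(q/p)+\dots+\alpha(p)+\alpha(1)$ does not depend on $i$, whereas $t(0,p^{i+1})=t(0,p^i)+\alpha(0)$. Thus $\alpha(0)$ is a difference of two final exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The Galois automorphism $\e(1/N)\mapsto\e(k/N)$ takes $K_{v,v'}(u)$ to $K_{v,v'}(ku)$. So $K_{v,v'}$ is a rational combination of characters of $P_0$. Let $L$ be the $\Zp$--span of these finitely many functions and the constant $\varphi(n)$.

Suppose $1\notin L$. There is then a rational linear functional $\theta$ on the rational span of the characters with $\theta(L)\subseteq\Zp$ and $\theta(1)\notin\Zp$. Write $\theta(r,k)$ for its value on the character $(a,b)\mapsto\e(ra+kb)$. The functions in $L$ are even, so we may assume that $\theta(-r,-k)=\theta(r,k)$. Define an even function $w$ on $P_0$ by $\theta(f)=\sum_uw(u)f(u)$, and extend it to $A^*$ by $w(c+u)=w(u)$. Put
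\[
\Psi(\tau)=\sum_{g\in A^*}w(g)\Lambda(g;\tau),\qquad\omega=\sum_{g\in A^*}w(g)=\theta(\varphi(n)).
\]
Choose a positive integer $D$ prime to $p$ such that $D\omega$ and all $D\theta(K_{v,v'})$ lie in $4\Z$. Let $U=\exp(-D\Psi)$.

We first show that $U$ is modular. Let $\gamma\in\Gamma(N)$ have bottom row $(c,d)$. Since $g\gamma=g$ on $A$, Lemmas \ref{lem:transf} and \ref{lem:word} give
\[
\Psi(\gamma\tau)=\Psi(\tau)-\omega\sum_j\log(\tau_j/i)+\frac{\pi i}2\sum_j\theta(K_{v_j,v_{j+1}}).
\]
Here the $\tau_j$ are the points to which the letters $S$ are applied, so their product is $\pm(c\tau+d)$. It follows that $U(\gamma\tau)=(c\tau+d)^{D\omega}U(\tau)$. By \eqref{eq:wp}, the logarithmic derivative of each $SL_2(\Z)$--translate of $U$ in this weight is a combination of $G_2$ and division values of $\wp$. It is therefore bounded at $i\infty$, and $U$ is meromorphic at all cusps.

Next we expand $U$ in $x=\e(\tau/N)$. Let $nn'\equiv1\pmod q$, and put $\zeta=\e(-n'/q)$. The numbers $m$ occurring in $\Psi$ are the $j/N$ with $j>0$ prime to $n$, and the $p$--primary part of $j/N$ in $\Q/\Z$ is $jn'/q$. Fourier inversion gives
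\[
\sum_bw(jn'/q,b)\e(kb)=\frac1q\sum_{r\bmod q}\theta(r,k)\zeta^{rj}.
\]
Hence
\[
\Psi=2n\sum_{k\ge1}\ \sum_{r\bmod q}\theta(r,k)\sum_{(j,n)=1}\frac{(\zeta^rx^k)^j}{j},
\]
and M\"obius inversion yields
\begin{equation}\label{eq:U}
U=\prod_{k\ge1}\ \prod_{r\bmod q}\ \prod_{d\mid n}(1-\zeta^{rd}x^{kd})^{2D\mu(d)(n/d)\theta(r,k)}.
\end{equation}

For large $j$, the function $U(N\tau)\Delta(\tau)^j$ is a cusp form on $\Gamma_1(N^2)$ with coefficients in $\Q(\zeta)$. Such spaces of cusp forms, in weight at least two, have bases with integer coefficients \cite[Theorem 3.52]{Shi}. So the coefficients of $U$ have bounded denominators. By \eqref{eq:U}, a power of $U$ has coefficients in the discrete valuation ring $\Zp[\zeta]$. For series with bounded denominators, the least valuation of a coefficient is additive under products. Therefore $U$ itself has coefficients in $\Zp[\zeta]$.

Only $d=1$ contributes a factor $1-\zeta^rx^{p^i}$ to \eqref{eq:U}, and for $i\ge\beta$ its exponent is $2Dn\theta(r,0)$. Lemma \ref{lem:prod} now gives $2Dn\theta(0,0)\in\Zp$. This contradicts $\theta(1)\notin\Zp$.
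\end{proof}

At the prime $2$ we need only the following case.

\begin{lem}\label{lem:ded}
If $l$ is an odd prime and $b$ is a quadratic nonresidue mod $l$, then
\[
t=\sum_{k=1}^{(l-1)/2}\tfrac12\bigl(1+\cot(\pi k/l)\cot(\pi kb/l)\bigr)
\]
is a unit of $\Z_{(2)}$.
\end{lem}
\begin{proof}
In terms of the Dedekind sum, $12t=3(l-1)+12l\,s(b,l)$. Dedekind's congruence \cite[Chapter 3]{RG} says that $12l\,s(b,l)$ is an integer congruent to $l+1-2\left(\frac bl\right)$ mod $8$. Hence $12t\equiv4l\equiv4\pmod8$.
\end{proof}

\section{Non-existence results}
We begin with a lemma about surfaces. Equivariant line bundles over fixed surfaces play a similar role in work of Mundet i Riera and S\'aez-Calvo \cite{MS}.

\begin{lem}\label{lem:deg}
Let a $p$--group $P$ act on a closed oriented surface $F$, preserving orientation but perhaps ineffectively. Let $d$ be the value on $[F]$ of a class in the Borel cohomology group $H^2_P(F;\Z)$.
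\begin{enumerate}
\item If $P$ is abelian, then $d$ is an integral combination of orbit lengths.
\item If $p$ is odd and $F^P$ is empty, then $p\mid d$.
\end{enumerate}
\end{lem}
\begin{proof}
Components in the same orbit contribute equally, so we may assume that $F$ is connected. Choose an invariant complex structure on $F$. Every class in $H_P^2(F;\Z)$ is the Chern class of an equivariant complex line bundle $L$; see \cite{HY}. The kernel $K$ of the action on $F$ acts on $L$ by a character $\kappa$.

Suppose $\kappa$ extends to a linear character of $P$, as it does when $P$ is abelian. After twisting, $L$ is a $P/K$--bundle. This group acts freely off a nonempty finite invariant set, and $L$ descends to a trivial bundle on the resulting open quotient surface. So $L$ has an invariant nowhere zero section off that finite set. Its local indices are constant on orbits and add up to $d$. This proves both assertions in this case.

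Otherwise give $L$ an invariant holomorphic structure. Since $K$ acts on $H^i(F;L)$ by $\kappa$, these representations of $P$ have no linear constituents. Their dimensions are therefore divisible by $p$. By Riemann--Roch, $p$ divides $d+\chi(F)/2$. Under the hypotheses of (2), $p$ is odd and divides $\chi(F)$, so $p\mid d$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $X$ be a $G$--manifold with $\delta(X)=1$ or $2$. For $p\ge5$, every $p$--subgroup of $G$ has a fixed point and is abelian of rank at most two. If $\delta(X)=1$, then $G$ has $3$--rank at most $3$ and $2$--rank at most $5$.
\end{thm}
\begin{proof}
Let $P\ne1$ be a $p$--subgroup, and let $z$ be central in $P$ of order $p$. For odd $p$, orient the surfaces in $X^z$ by requiring $0<c_F<1/2$. The union of those with a given angle is $P$--invariant, and $P$ preserves its orientation. The restriction of its equivariant Thom class evaluates to its normal Euler number, so Lemma \ref{lem:deg} applies to that number.

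Suppose $p\ge5$ and $X^P$ is empty. Collect the terms of \eqref{eq:sig} for $z$ according to their rotation angles. The numbers of points, the Euler characteristics and the normal Euler numbers are then all divisible by $p$. The trigonometric factors lie in $(1-\zeta)^{-2}\Z[\zeta]$, where $\zeta=\e(1/p)$. Since $p$ is a unit times $(1-\zeta)^{p-1}$, the integer $2\delta(X)(z)$ is divisible by $1-\zeta$, and hence by $p$. This is impossible. Thus $P$ has a fixed point and embeds in $SO(4)$, whose subgroups of odd order are abelian of rank at most two.

Now let $\delta(X)=1$, let $P$ be elementary abelian of rank $r$, and let $F$ be the union of the surfaces in $X^z$. Isotropy groups embed in $SO(4)$. For $p=3$, all orbit lengths are therefore divisible by $3^{r-2}$, and \eqref{eq:sig} reads
\[
6=\sum_x(3\pm1)+3\chi(F)-4F\cdot F.
\]
Lemma \ref{lem:deg} gives $3^{r-2}\mid6$. For $p=2$, all orbit lengths are divisible by $2^{r-3}$, and $4=2\chi(X^z)-2F\cdot F$. The normal Euler class pulls back to an untwisted class of degree $2F\cdot F$ on the orientation double cover of $F$, whose canonical orientation is preserved by $P$. Lemma \ref{lem:deg} gives $2^{r-3}\mid4$.
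\end{proof}

The following observation serves only to distinguish our actions from the familiar ones.

\begin{prop}\label{prop:perm}
Let $G=C_l\rtimes C_r$ be nonabelian, where $l$ and $r\ge5$ are primes. If $M$ is a simply connected $G$--manifold, then $H_2(M;\Z)$ is not a signed permutation module.
\end{prop}
\begin{proof}
Suppose it is. As $|G|$ is odd, it has a basis permuted by $G$. Put $C=C_l$, and let $h$ generate $C_r$. The set $M^C$ is nonempty and consists of points and spheres \cite[Proposition 2.4]{E89}. No component is $h$--invariant, for otherwise $G$ would have a fixed point and be abelian.

Equivariant Tate cohomology satisfies $\widehat H^4_C(M;\Z)\cong\widehat H^4_C(M^C;\Z)$. The Brauer character of the right side at $h$ is zero. The spectral sequence $\widehat H^i(C;H^j(M))$ is concentrated in even $i$ and $j$, so it collapses. The Brauer character of the left side is therefore $\xi^2+t\xi+1$, where $\xi$ is a primitive $r$th root of unity and $t$ is the number of $G$--fixed basis vectors. This cannot vanish when $r\ge5$.
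\end{proof}

\section{Removing the negative part}
We now prove Theorem \ref{thm:crit}. Cancelling hyperbolic summands over a finite group ring is a familiar strategy; see Hambleton and Kreck \cite{HK}. Here the arithmetic becomes elementary, because we may add any number of copies of $\CP$. A bar denotes the involution $g\mapsto g^{-1}$ of the group ring.

\begin{lem}\label{lem:squares}
Suppose $a=\bar a\in\Z[G]$ acts as a positive definite operator on $\R[G]$. Then $m^2a-1=\sum_ix_i\bar x_i$ for some integer $m$ and finitely many $x_i\in\Z[G]$.
\end{lem}
\begin{proof}
For small $\epsilon>0$, the element $a-\epsilon$ has a symmetric square root in $\R[G]$. Approximate it by $b\in\Q[G]$ so closely that the coefficients of $d=a-b\bar b$ satisfy $d_1>\sum_{g\ne1}|d_g|$. Choose $m$ so that $mb\in\Z[G]$ and $m^2d\in2\Z[G]$. Then
\[
m^2d-1=\sum_{g\ne1}\tfrac12m^2|d_g|\,(1\pm g)\overline{(1\pm g)}+\Bigl(m^2d_1-m^2\sum_{g\ne1}|d_g|-1\Bigr),
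\]
where each sign is that of $d_g$. All the scalar coefficients here are nonnegative integers. Now add $(mb)\overline{(mb)}$.
\end{proof}

\begin{thm}[Restatement of Theorem \ref{thm:crit}]
If $X$ is a $G$--manifold with $\delta(X)=1+W$, where $W$ is a real representation, then there is a simply connected $G$--manifold $M$ with $H^-(M)\cong W$. It can be chosen to have the same Kirby--Siebenmann number as $X$.
\end{thm}
The converse assertion in Theorem \ref{thm:crit} is immediate from the definition of $\delta$.

\begin{proof}
Let $\Sigma$ be the set of points with nontrivial isotropy. Locally it is a finite union of linear subspaces of dimension at most two. We modify $X$ in four steps.

\emph{Step 1: Making $X$ simply connected.} Since $\Sigma$ has codimension at least two, surgeries on free orbits of $0$--spheres and circles in $X-\Sigma$ make $X$ connected and simply connected. They do not change $X^g$ for $g\ne1$, and they do not change the bordism invariant $\sigma(g,X)$. By \eqref{eq:lef}, they change $\delta(X)$ by an integral multiple of the regular representation. After connected sums with $\overline{\CP}$ along free orbits, if necessary, we have
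\[
H^-(X)\cong W\oplus\R[G]^k,\qquad k\ge0.
\]

\emph{Step 2: Improving the singular set.} We arrange, without changing $H^-(X)$, that
\begin{enumerate}
\item[(a)] the intersection pairing of $X$ pulls back to a positive definite form on $H_2(\Sigma;\R)$, and
\item[(b)] $X-\Sigma$ is simply connected.
\end{enumerate}
Let $\Sigma^\circ$ be the set of singular points whose local representation has a fixed plane. It is a surface with finitely many components, and $\Sigma-\Sigma^\circ$ is a finite graph. At $x\in\Sigma^\circ$, the isotropy group $G_x$ is cyclic and rotates the normal plane. Let $G_x$ act on $\CP$ by rotating the last homogeneous coordinate, so that it fixes a line and a point. Form the equivariant connected sum along the orbit of $x$, using a point of the fixed line. This does not change $H^-(X)$. The new singular set is homeomorphic to $\Sigma$ together with some isolated points.

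A class $z\in H_2(\Sigma;\R)$ has a multiplicity $z_x$ at each $x\in\Sigma^\circ$. The number $|z_x|$ is constant on components, and vanishes everywhere only if $z=0$. Each new summand adds $\pm z_x$ times the class of its line to $z$, and so adds $z_x^2$ to $z\cdot z$. Performing the operation often enough on every component gives (a).

By general position, $\pi_1(X-\Sigma)$ is normally generated by the meridians of the components of $\Sigma^\circ$. A generic line in one of the new summands meets the singular set exactly once, transversely. Thus every meridian is null-homotopic in $X-\Sigma$, giving (b).

\emph{Step 3: Finding a class of square $-1$.} Suppose $k>0$. The manifold $Y=(X-\Sigma)/G$ has fundamental group $G$. On $\pi_2(Y)=H_2(X-\Sigma;\Z)$, its form is $\lambda(x,y)=\sum_g(x\cdot gy)g$. The exact sequence
\[
H_2(X-\Sigma;\R)\longrightarrow H_2(X;\R)\longrightarrow H^2(\Sigma;\R)
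\]
shows that the image of the first group is the orthogonal complement of $H_2(\Sigma;\R)$. By (a), this complement contains an invariant maximal negative definite subspace. Hence $H_2(X-\Sigma;\R)$ contains a negative definite copy of $\R[G]$.

Choose $w$ whose translates $gw$ have negative definite Gram matrix. This condition is open and invariant under scaling, so we may take $w\in\pi_2(Y)$. Apply Lemma \ref{lem:squares} to $a=-\lambda(w,w)$, obtaining $m$ and $x_1,\dots,x_s$. Form $Y\#(s+2)\CP$, and let $e_1,\dots,e_s,f,f'$ be the new orthonormal classes. Then
\[
v=mw+\sum_ix_ie_i\qquad\text{satisfies}\qquad\lambda(v,v)=-1.
\]

\emph{Step 4: Cancelling it.} The classes $x=f+v$ and $y=f'-v$ satisfy $\lambda(x,x)=\lambda(y,y)=0$ and $\lambda(x,y)=1$. By Section \ref{sec:hyp},
\[
Y\#(s+2)\CP\cong Y'\#(S^2\times S^2).
\]
The manifold $Y'$ agrees with $Y$ outside a compact set and has fundamental group $G$. Adjoining $\Sigma$ to its universal cover gives a simply connected $G$--manifold $X'$. It satisfies (a) and (b), since nothing has changed near $\Sigma$. Lifting the displayed homeomorphism gives $H^-(X)\cong H^-(X')\oplus\R[G]$. Repeating Steps 3 and 4 reduces $k$ to zero.

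Finally, the Kirby--Siebenmann number is an additive bordism invariant that vanishes on $\pm\CP$ and $S^2\times S^2$. None of the steps changes it.
\end{proof}

\section{Exotic actions}
It remains to prove that $1\in I(G)$ for the groups in question. We work one prime at a time.

\begin{lem}\label{lem:patch}
Fix a prime $p$. For each cyclic subgroup $C\le G$ of order prime to $p$, let $H_C=C\rtimes P$, where $P$ is a Sylow $p$--subgroup of $N_G(C)$. If $\varepsilon_{H_C}\in I(H_C)_{(p)}$ for every $C$, then $1\in I(G)_{(p)}$. If this holds for every $p$, then $G$ is definite.
\end{lem}
\begin{proof}
Let $f=\sum_C\Ind_{H_C}^G\varepsilon_{H_C}$, summed over conjugacy classes. This function lies in $I(G)_{(p)}$. By Section \ref{sec:dress}, it also lies in the ring $B$ of $\Zp$--combinations of permutation characters. If $c$ generates $C$, then $f(c)=[N_G(C):H_C]$, which is prime to $p$. If $g$ has prime-to-$p$ part $c$, then $f(g)\equiv f(c)\pmod p$, as this holds for every permutation character.

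Thus all values of $f$ are units of $\Zp$. The relation $\prod_g(f-f(g))=0$ expresses $1/f$ as a polynomial in $f$ over $\Zp$, so $1/f\in B$. Since $I(G)_{(p)}$ is a $B$--module, it contains $1$. If this is true for all $p$, then $1\in I(G)$ and Theorem \ref{thm:crit} applies.
\end{proof}

The next lemma says that a single fixed point term can be realized after localization.

\begin{lem}\label{lem:point}
Let $H=C\rtimes P$ be $p$--hyperelementary, and let $V$ be a faithful representation of $H$ in $SO(4)$ with $V^C=0$. For $g\in H^*$, acting on $V$ by $(\e(a),\e(b))$, put
\[
f_V(g)=\tfrac12(1+\cot\pi a\cot\pi b).
\]
Put $f_V=0$ off $H^*$. Then $f_V\in I(H)_{(p)}$.
\end{lem}
\begin{proof}
Let $E$ be the idempotent of Section \ref{sec:dress}. Let $\Omega_*^H$ be the equivariant homology theory given by bordism of smooth oriented manifolds with orientation preserving action. The Burnside ring acts on it by products with finite sets, so $E\cdot\Omega^H_*(-)_{(p)}$ is also a homology theory. It vanishes on $H/K$ when $K\not\supseteq C$, because $E$ restricts to zero for such $K$. By induction on cells, it vanishes on the unit sphere $S(V)$.

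The element $1-E$ involves only orbits without $C$--fixed points. Hence, for some positive $m$ prime to $p$, we can write $mE=m+[R_+]-[R_-]$, where the finite $H$--sets $R_\pm$ have no $C$--fixed points and $mE$ annihilates the identity map of $S(V)$ in $\Omega_3^H(S(V))$. Writing $D(V)$ for the unit disk, we conclude that the boundary of
\[
mD(V)\ \sqcup\ (R_+\times D(V))\ \sqcup\ -(R_-\times D(V))
\]
bounds a manifold that maps equivariantly to $S(V)$. That manifold has no $C$--fixed points. Discard its closed components and glue it to the disks. Every component of the result $X$ contains a disk, and $V$ is faithful, so $X$ is a smooth $H$--manifold in our sense.

An element of $H^*$ fixes only the centers of the first $m$ disks. By \eqref{eq:sig}, $\varepsilon_H\delta(X)=mf_V$.
\end{proof}

\begin{prop}\label{prop:oddp}
Let $H=C\rtimes P$ be $p$--hyperelementary, with $p$ odd and $P$ abelian of rank at most two. Then $\varepsilon_H\in I(H)_{(p)}$.
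\end{prop}
\begin{proof}
If $C=1$, then $H$ is definite. Otherwise let $n=|C|$, and let $P_1$ be the centralizer of $C$ in $P$. Embed $P_1$ in $P_0=(\Z/q)^2$ for a suitable $q=p^\beta$, and take $A=C\times P_0$ as in Theorem \ref{thm:trace}.

A basis $v,v'$ of good vectors defines faithful representations $V=v\oplus v'$ and $V'=v\oplus(-v')$ of $A$ without nonzero $C$--fixed vectors. Summing $f_V-f_{V'}$ and $f_V+f_{V'}$ over the generators of $C$ gives $K_{v,v'}$ and $\varphi(n)$, respectively. Apply Theorem \ref{thm:trace} and Lemma \ref{lem:point}, and restrict to $A_1=C\times P_1$. We obtain $x\in I(A_1)_{(p)}$, vanishing off $A_1^*=H^*$, such that
\[
\sum_{\alpha\in\Aut C}x(\alpha(c)u)=1
\]
for every generator $c$ of $C$ and every $u\in P_1$.

Let $y(cu)=\sum_\alpha x(\alpha(c)u)$, where $\alpha$ now runs over coset representatives of $P/P_1$ in $\Aut C$. Then $y\in I(A_1)_{(p)}$. Since $A_1$ is normal and $P$ centralizes $P_1$, we have $\Ind_{A_1}^Hy=\varepsilon_H$.
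\end{proof}

\begin{prop}\label{prop:two}
Let $H=C\rtimes P$, where $C$ has odd prime order $l$ and $P$ is a $2$--subgroup of $\Aut C$. Then $\varepsilon_H\in I(H)_{(2)}$.
\end{prop}
\begin{proof}
We may assume $P\ne1$. Then $H$ contains the dihedral group $A=C\rtimes\{\pm1\}$. Choose a nonresidue $b$ mod $l$. Let a generator of $C$ act on $V=\mathbf C^2$ by $(\e(1/l),\e(b/l))$, and let $-1$ act by complex conjugation. By Lemma \ref{lem:point}, $f_V\in I(A)_{(2)}$. Let $y$ be the sum of the translates of $f_V$ under coset representatives of $P$ in $\Aut C$; these automorphisms extend to $A$. Then $\Ind_A^Hy=t\,\varepsilon_H$, where $t$ is the unit of Lemma \ref{lem:ded}.
\end{proof}

\begin{prop}\label{prop:rat}
Every definite group acts effectively and locally linearly, preserving orientation, on some $\CP\#\,n\overline{\CP}$.
\end{prop}
\begin{proof}
If $\delta(X)=1$, then $X\sqcup X$ has $\delta=2$ and zero Kirby--Siebenmann number. The construction of the preceding section gives a simply connected $G$--manifold with $b^-=1$ and zero Kirby--Siebenmann invariant. Adding a free orbit of copies of $\CP$ makes its form odd and indefinite, hence diagonalizable. Reverse the orientation and apply Freedman's classification \cite{FQ}.
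\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Necessity follows from Theorem \ref{thm:nec} and restriction to subgroups. For sufficiency we check the hypothesis of Lemma \ref{lem:patch}. At an odd prime whose Sylow subgroups are abelian of rank at most two, it holds by Proposition \ref{prop:oddp}. At the remaining primes, each $H_C$ is definite by assumption, and Section \ref{sec:dress} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Proposition \ref{prop:rat} shows that (1) implies (2). Given (2), reverse the orientation. A group of odd order acts trivially on the line $H^-$, so $\delta=2$. Theorem \ref{thm:nec} gives (3) for $p\ge5$, and the Sylow $3$--subgroups have order at most $9$. Finally, (3) implies (1) by Theorem \ref{thm:general}, since the $2$--hyperelementary subgroups are cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
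We use the standard subgroup structure of $PSL_2$ \cite[II.8]{Hup} and of the other three groups \cite{Atlas}. In every listed group, the Sylow subgroups of odd order are abelian of rank at most two. By Proposition \ref{prop:oddp}, only the prime $2$ remains to be checked in Lemma \ref{lem:patch}. It suffices that each $H_C$ either embeds in $SO(5)$ or is covered by Proposition \ref{prop:two}.

In $PSL_2(p)$ and $PSL_2(p^2)$, the Sylow $2$--subgroups are dihedral or four-groups. The normalizer of a nontrivial cyclic subgroup of order prime to $2p$ is dihedral. If $p$ divides $|C|$, then $|C|=p$ and its normalizer lies in a Borel subgroup. A Sylow $2$--subgroup of this normalizer acts faithfully on $C$, so Proposition \ref{prop:two} applies.

For the other groups, the table gives a group containing $H_C$. We omit the cases in which $|C|$ is prime and $[H_C:C]\le2$, since $H_C$ is then cyclic or dihedral. Here $D_k$ and $SD_k$ denote the dihedral and semidihedral groups of order $k$.
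\[
\begin{array}{c|l|l}
G&C&\text{group containing }H_C\\ \hline
A_7&1&D_8\\
&\langle(123)\rangle&(S_3\times S_4)\cap A_7\\
&C_5&C_5\rtimes C_4\\ \hline
M_{11}&1&SD_{16}\\
&C_3&S_3\times S_3\\
&C_5&C_5\rtimes C_4\\ \hline
J_1&1&C_2^3\\
&C_3,\ C_5,\ C_{15}&D_6\times D_{10}
\end{array}
\]
The group $(S_3\times S_4)\cap A_7$ acts faithfully with determinant one on the sum $\R^2\oplus\R^3$ of the standard representations. All the others embed in $O(4)$; note that $SD_{16}\subset U(2)$ and $C_5\rtimes C_4\subset S_5$. Thus the listed groups are definite, and Proposition \ref{prop:rat} gives their actions on rational surfaces.

For the last assertion, combine Theorem \ref{thm:nec} with the classification of finite simple groups. The $5$--rank excludes $A_n$ for $n\ge15$. In characteristic $p\ge5$, the only simple groups of Lie type with abelian Sylow $p$--subgroups are the groups $PSL_2(p^f)$, which have $p$--rank $f$. In characteristic $p=2$ or $3$, only finitely many simple groups of Lie type have $p$--rank below a given bound. There are also only finitely many sporadic groups.
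\end{proof}

\begin{rmk}
We have not listed the definite $2$-- and $3$--hyperelementary groups, nor all the exceptional simple groups in Theorem \ref{thm:simple}. The answer at these primes must take a different form, since the Heisenberg group of order $27$ acts on $\CP$ and $C_2^4$ acts on $S^4$. Our construction also does not prescribe the definite form. It would be interesting to know the least possible $b_2$ for $PSL_2(p)$ as a function of $p$.
\end{rmk}

\end{document}
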